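\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\RVU}{\texttt{RVU}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cE}{\mathcal{E}}

\title{Optimal Rates of Convergence to Approximate Efficiency in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small deterministic learning dynamics can keep the sum of the players' regrets in a game with $n$ players and $d$ strategies each. This sum governs the convergence of welfare in smooth games. The answer depends on a parameter $V$, the stake of the game, which is at most $n$ and at most the optimal welfare. For $V\ge1$, Optimistic Hedge keeps the sum at $O(n\sqrt V\log d)$ for every horizon. This improves the $O(n^2\log d)$ bound of Syrgkanis et al.~\cite{SALS} and, when $V=o(n)$, the best later bound of $O(n^{3/2}\log d)$. We prove a lower bound that matches it up to an absolute constant. The lower bound holds for centralized dynamics, and it holds for the welfare itself in games whose price of anarchy is one. Over all games, the optimal sum of regrets after $T$ rounds is $\Theta(\min\{nT,\ n\sqrt{T\log d},\ n^{3/2}\log d\})$.
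\end{abstract}

\section{Introduction}

How much welfare does a population lose while its members learn to play a game? In the smooth games of Roughgarden~\cite{Roughgarden}, which include many auctions and routing games, every equilibrium attains a fixed fraction of the optimal welfare. Learning players attain the same fraction on average, up to an error proportional to the sum of their regrets. That sum is therefore the quantity to understand.

Treating the other players as adversaries bounds the sum by $O(n\sqrt{T\log d})$. Daskalakis et al.~\cite{DDK} and Rakhlin and Sridharan~\cite{RS13} found much faster dynamics for two-player zero-sum games. Syrgkanis, Agarwal, Luo and Schapire~\cite{SALS} then treated general games. They isolated a regret inequality, the \RVU{} property, under which the sum of regrets does not grow with $T$. With the entropy regularizer their bound is $O(n^2\log d)$. Foster et al.~\cite{Foster} obtained an error of $O(n\log d/(\epsilon T))$ in average welfare, at the price of a factor $1-\epsilon$ in the efficiency guarantee.

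Most later work concerns individual regret. The $T^{1/4}$ bound of~\cite{SALS} was lowered to $T^{1/6}$ for two players~\cite{CP}, then to polylogarithmic and logarithmic bounds~\cite{DFG,Farina,SPF}, and recently to a constant~\cite{LFO,ALM}. The best constant is $O(\sqrt n\log d)$, due to Soleymani and Piliouras~\cite{MORM} and matched by Ha and Luo~\cite{HaLuo}. Adding it over the players gives $O(n^{3/2}\log d)$, the best bound on the sum that we know of. In the other direction, Tsuchiya~\cite{Tsuchiya} shows that deterministic dynamics can be forced to a sum of $\Omega(\min\{T,\log d\})$ in a two-player game. Playing many such games side by side gives $\Omega(n\log d)$, which leaves a gap of $\sqrt n$. A lower bound on individual regret would not close this gap, since the other players may have negative regret.

\paragraph{Contributions.}
We close the gap and identify the parameter responsible for it. The \emph{stake} of a game is the largest squared Euclidean distance of its payoff vector from a fixed baseline. It is at most $n/4$ and at most the optimal welfare. For games of stake at most $V$, where $1\le V\le n$, we show that the optimal sum of regrets of deterministic dynamics is
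\[
\Theta\Big(\sqrt{nV\log d\cdot\min\{T,\ n\log d\}}\Big)\qquad\text{for all }T\ge \frac nV\log d .
\]
The same expression is the optimal cumulative loss of welfare in smooth games.

For the upper bound we introduce a local form of the \RVU{} property, under which the factor $(n-1)^2$ in the main theorem of~\cite{SALS} becomes $6V$. For example, if only $m$ bidders in an auction have nonzero utility in any outcome, their regrets sum to $O(n\sqrt m\log d)$. We also obtain the horizon-free bound together with constant individual regret and a guarantee against adversaries. This part builds on local norms~\cite{RS13a}, on the variance form of \RVU{} in~\cite{DFG}, and on the use of Hellinger distance in~\cite{MORM}. The new step is to add the players' variances before bounding their utilities.

The lower bound is our main technical contribution. As in earlier oracle lower bounds~\cite{NY,Hadiji,KS,Tsuchiya}, we build the game while the dynamics run, by changes that leave all earlier feedback intact. The new ingredient is a game between two teams, in which the progress of each team decides how the other is paid.

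\section{Repeated Game Model and Dynamics}

We use the model of~\cite{SALS}. There are $n$ players. Player $i$ has a set $S_i$ of $d\ge2$ strategies and a utility $u_i:S_1\times\dots\times S_n\to[0,1]$. In round $t$ she chooses a mixed strategy $\bw_i^t$ and then observes the vector $\bu_i^t$ with entries $u_{i,x}^t=\E_{\bs_{-i}\sim\bw_{-i}^t}[u_i(x,\bs_{-i})]$. Her regret is
\[
r_i(T)=\max_{x\in S_i}\sum_{t=1}^T\big(u_{i,x}^t-\dotp{\bw_i^t}{\bu_i^t}\big).
\]
\emph{Deterministic dynamics} choose the profile $\bw^t$ as a function of the earlier utility vectors of all players. They may know $T$ and the class of games. Our algorithms are uncoupled: each player uses only her own utility vectors.

\paragraph{Approximate efficiency.}
The welfare is $W(\bs)=\sum_iu_i(\bs)$, extended to mixed profiles by expectation, and $\opt=\max_\bs W(\bs)$.

\begin{defn}[Smooth game~\cite{Roughgarden}]
A game is $(\lambda,\mu)$-smooth if some profile $\bs^*$ satisfies $\sum_iu_i(s_i^*,\bs_{-i})\ge\lambda\opt-\mu W(\bs)$ for all $\bs$.
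\end{defn}

\begin{proposition}[\cite{Roughgarden}; Proposition 2 of~\cite{SALS}]\label{prop:smooth}
In a $(\lambda,\mu)$-smooth game, any sequence of play satisfies
\[
\frac1T\sum_{t=1}^TW(\bw^t)\ge\frac{\lambda}{1+\mu}\opt-\frac{1}{(1+\mu)T}\sum_ir_i(T).
\]
\end{proposition}

In a $(1,0)$-smooth game the price of anarchy is one, and $T\cdot\opt-\sum_tW(\bw^t)\le\sum_ir_i(T)$.

\paragraph{The stake.}
We measure how much payoff is in play at once as follows.

\begin{defn}[Stake]
The stake of a game is $\min_{c\in\R^n}\max_\bs\sum_i(u_i(\bs)-c_i)^2$.
\end{defn}

Taking $c_i=0$ shows that the stake is at most $\opt$. Taking $c_i=1/2$ shows that it is at most $n/4$. Throughout, $V\ge1$ is an upper bound on the stake.

\paragraph{Notation.}
Logarithms are natural unless marked. For distributions $p,p'$, let $h(p,p')=\sum_x(\sqrt{p_x}-\sqrt{p'_x})^2$ be the squared Hellinger distance. We use the standard facts that $\frac14\|p-p'\|_1^2\le h(p,p')\le\min\{2,\KL(p\|p')\}$, and that $h$ is subadditive over product distributions. We write $\Var_p(z)$ for the variance of $z_x$ when $x\sim p$.

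\section{Fast Convergence to Approximate Efficiency}

The \RVU{} property of~\cite{SALS} measures the change in utilities in the $\ell_\infty$ norm. The following variant counts only the strategies that are actually played.

\begin{defn}[Local \RVU{} property]
An algorithm has the local \RVU{} property with parameters $\alpha,\beta,\gamma>0$ if, on every sequence of utility vectors in $[0,1]^d$, its strategies satisfy $\bw^t\le2\bw^{t-1}$ coordinatewise for $t\ge2$, and its regret satisfies, for all $T$,
\begin{equation}\label{eq:rvu}
r(T)\le\alpha+\beta\sum_{t=2}^T\Var_{\bw^t}(\bu^t-\bu^{t-1})-\gamma\sum_{t=2}^Th(\bw^t,\bw^{t-1}).
\end{equation}
\end{defn}

\subsection{Fast Convergence of Social Welfare}

\begin{theorem}\label{thm:upper}
In a game of stake at most $V$, suppose that every player's algorithm has the local \RVU{} property with parameters $\alpha,\beta,\gamma$. Then $\sum_ir_i(T)\le n\alpha+12\beta VT$. If $\beta\le\gamma/(6V)$, then $\sum_ir_i(T)\le n\alpha$.
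\end{theorem}

\begin{proof}
Let $c$ attain the stake and put $\bar u_i=u_i-c_i$. Let $D_t=\min\{2,\sum_jh(\bw_j^t,\bw_j^{t-1})\}$. Fix a player $i$, and let $P$ and $Q$ be the laws of $\bs_{-i}$ in rounds $t$ and $t-1$, so that $h(P,Q)\le D_t$. Write $P-Q=(\sqrt P-\sqrt Q)(\sqrt P+\sqrt Q)$. By Cauchy--Schwarz,
\[
(u_{i,x}^t-u_{i,x}^{t-1})^2=\Big(\sum_{\bs_{-i}}(P-Q)(\bs_{-i})\,\bar u_i(x,\bs_{-i})\Big)^2
\le2D_t\big(\E_P[\bar u_i(x,\cdot)^2]+\E_Q[\bar u_i(x,\cdot)^2]\big).
\]
Average over $x\sim\bw_i^t$, use $\bw_i^t\le2\bw_i^{t-1}$ in the last term, and add over the players:
\begin{equation}\label{eq:variation}
\sum_i\Var_{\bw_i^t}(\bu_i^t-\bu_i^{t-1})\le2D_t\Big(\E_{\bw^t}\Big[\sum_i\bar u_i^2\Big]+2\,\E_{\bw^{t-1}}\Big[\sum_i\bar u_i^2\Big]\Big)\le6VD_t.
\end{equation}
Now add~\eqref{eq:rvu} over the players. The first claim follows from $D_t\le2$, and the second from $D_t\le\sum_jh(\bw_j^t,\bw_j^{t-1})$.
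\end{proof}

\noindent\textbf{Remark:} As in~\cite{SALS}, different players may use different algorithms. The corresponding condition there is $\beta\le\gamma/(n-1)^2$.

\paragraph{Optimistic Hedge.}
This algorithm~\cite{RS13,SALS} plays $w_x^t\propto\exp\big(\eta(\sum_{\tau<t}u_x^\tau+u_x^{t-1})\big)$, with $\bu^0=0$.

\begin{proposition}\label{prop:hedge}
For $\eta\le1/5$, Optimistic Hedge has the local \RVU{} property with $\alpha=(1+\log d)/\eta$, $\beta=2\eta$ and $\gamma=1/(2\eta)$.
\end{proposition}

The proof is in Appendix~\ref{app:hedge}. Theorem~\ref{thm:upper} now gives the following bounds.

\begin{corollary}\label{cor:hedge}
Let all players run Optimistic Hedge in a game of stake at most $V$. With $\eta=1/(5\sqrt V)$,
\[
\sum_ir_i(T)\le5n\sqrt V(1+\log d)\qquad\text{for all }T.
\]
If $T\ge(n/V)\log d$, then $\eta=\frac15\sqrt{n\log d/(VT)}$ gives $\sum_ir_i(T)=O(\sqrt{nVT\log d})$.
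\end{corollary}

In particular, we may take $V=\max\{1,\opt\}$. By Proposition~\ref{prop:smooth}, the average welfare in a smooth game is then at least $\frac{\lambda}{1+\mu}\opt-O(n\sqrt{1+\opt}\,\log d/T)$.

\subsection{Individual Utilities and Robustness}

Optimistic Hedge with a constant step size can leave a single player with very large regret~\cite{Dagan}. This cannot happen if the right side of~\eqref{eq:rvu} is always nonnegative.

\begin{theorem}\label{thm:individual}
In the setting of Theorem~\ref{thm:upper}, suppose that~\eqref{eq:rvu} holds with $\max\{r(T),0\}$ on the left and that $\beta\le\gamma/(12V)$. Then for all $T$,
\[
\sum_i\max\{r_i(T),0\}\le n\alpha\qquad\text{and}\qquad\max_ir_i(T)\le\alpha\Big(1+\frac n{6V}\Big).
\]
\end{theorem}

\begin{proof}
Adding~\eqref{eq:rvu} over the players and using~\eqref{eq:variation} gives $\sum_i\max\{r_i(T),0\}+\frac\gamma2\sum_{t=2}^TD_t\le n\alpha$. This proves the first claim. Since utilities lie in $[0,1]$, we also have $(u_{i,x}^t-u_{i,x}^{t-1})^2\le\frac14\|P-Q\|_1^2\le D_t$, in the notation of the previous proof. Hence $r_i(T)\le\alpha+\beta\sum_tD_t\le\alpha+2n\alpha\beta/\gamma$.
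\end{proof}

An example is the MORM algorithm of Soleymani and Piliouras~\cite{MORM}, who run it with a step size of order $1/\sqrt n$. Appendix~\ref{app:morm} recalls the algorithm and adapts their analysis to prove the following.

\begin{proposition}\label{prop:morm}
For $\eta\le1/32$, MORM has the local \RVU{} property, with $\max\{r(T),0\}$ on the left of~\eqref{eq:rvu}, for $\alpha=3(2+\log d)/\eta$, $\beta=12\eta$ and $\gamma=1/(12\eta)$.
\end{proposition}

\begin{corollary}\label{cor:morm}
There is an uncoupled algorithm with the following guarantees for all $T$. If all players use it in a game of stake at most $V$, then $\sum_i\max\{r_i(T),0\}=O(n\sqrt V\log d)$, and each regret is at most $\bar r=O((\sqrt V+n/\sqrt V)\log d)$. Against arbitrary opponents its regret is at most $\bar r+O(\sqrt{T\log d})$.
\end{corollary}

\begin{proof}
Run MORM with $\eta=1/(42\sqrt V)$ and let $\bar r=\alpha(1+n/(6V))$. If the regret ever exceeds $\bar r$, switch permanently to a version of Hedge with regret $O(\sqrt{t\log d})$ at all times $t$~\cite{CBL}. By Theorem~\ref{thm:individual}, nobody switches in self-play. In any case the regret at the time of the switch is at most $\bar r+1$.
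\end{proof}

\section{Optimality of the Rates}

We now show that no deterministic dynamics improve on Corollary~\ref{cor:hedge}, even if their only aim is welfare.

\begin{theorem}\label{thm:lower}
There are absolute constants $n_0$ and $c>0$ with the following property. Let $n\ge n_0$, $d\ge2$, $1\le V\le n$ and $T\ge1$, and put $T'=\min\{T,n\log d\}$. For any deterministic dynamics there is a $(1,0)$-smooth game of stake at most $V$ in which
\[
\sum_ir_i(T)\ \ge\ T\cdot\opt-\sum_{t=1}^TW(\bw^t)\ \ge\ c\,\min\Big\{VT',\ \sqrt{nVT'\log d}\Big\}.
\]
\end{theorem}

The theorem rests on the following adversary, constructed in Appendix~\ref{app:adversary}.

\begin{proposition}\label{prop:adversary}
There are absolute constants $N_0$ and $c_0>0$ such that, for all integers $N\ge N_0$, $q\ge1$ and $d\ge2$, there are $K\ge c_0qN\log d$ and an adversary for $2N(q+1)$ players that acts as follows. It receives arbitrary mixed profiles $\bw^1,\dots,\bw^K$ one at a time, and answers each with a utility vector for every player. It then produces a $(1,0)$-smooth game of stake at most $N$ in which all its answers are exactly correct and
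\[
\opt-W(\bw^t)\ge\sqrt N\qquad\text{for all }t\le K.
\]
\end{proposition}

\paragraph{Idea of the construction.}
There are two obstacles. First, if $N$ players can predict their utilities and best respond, they gain order $N$ in one round and cancel many rounds of regret. Second, the feedback is exact, so a tiny probability placed on a hidden part of the game may reveal that part.

In round $k$ the adversary opens a new \emph{level}, given by a vector $v_k\in\{\pm1\}^N$. At this level $N$ players, each controlling one bit, are paid for agreeing with $v_k$. The payment is switched off once their total agreement exceeds $O(\sqrt N)$, and this limits their gain to $O(\sqrt N)$. A hidden target agrees with every $v_k$ by a much larger multiple of $\sqrt N$. One block of $N$ bits admits such a target for $\Omega(N)$ levels, after which the adversary moves to a new block.

The players form two teams, and each team is paid at the level that the \emph{other} team has reached. The team that is behind is thus always paid at a level it has not passed, and it regrets not playing the target. Moreover, the function that selects a team's level does not depend on that team's own bits. The adversary can therefore perturb this function in an arbitrary small way without creating a large gain. It uses this freedom to hide each new level exactly from all earlier rounds.

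\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first inequality is Proposition~\ref{prop:smooth}. For the second, let $n_0=4N_0$ and
\[
N=\max\Big\{N_0,\Big\lfloor\frac{VT'}{4n\log d}\Big\rfloor\Big\},\qquad J=\max\Big\{1,\Big\lfloor\frac V{4N}\Big\rfloor\Big\},\qquad q=\Big\lfloor\frac n{4NJ}\Big\rfloor.
\]
Then $4NJ\le n$ and $V/8\le NJ\le N_0V$. Hence $q\ge1$ and $q=\Omega(n/V)$, so the number of rounds in Proposition~\ref{prop:adversary} is $K=\Omega(T')$.

Run $J$ copies of the adversary on disjoint sets of players. This needs $2N(q+1)J\le n$ players, and any others get the constant utility $1/2$. Shrink all utilities and answers towards $1/2$ by the factor $1/\sqrt{N_0}$, which preserves $(1,0)$-smoothness. If the dynamics stop before round $K$, continue with arbitrary profiles.

The combined game is $(1,0)$-smooth and has stake at most $NJ/N_0\le V$. All answers are correct in it, so the dynamics reproduce the same profiles when run on this fixed game. Each of the first $\min\{T,K\}$ rounds falls short of $\opt$ by at least $J\sqrt{N/N_0}=\Omega(V/\sqrt N)$, and no round exceeds $\opt$. The total loss is $\Omega(VT'/\sqrt N)$, which is the stated bound.
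\end{proof}

Combining Theorem~\ref{thm:lower} with Corollary~\ref{cor:hedge} and the trivial bound $r_i(T)\le T$ gives the optimal rates.

\begin{corollary}\label{cor:minimax}
Let $n\ge n_0$, $d\ge2$, $1\le V\le n$ and $T\ge(n/V)\log d$. Over deterministic dynamics and games of stake at most $V$, the minimax value of $\sum_ir_i(T)$ is
\[
\Theta\Big(\sqrt{nV\log d\cdot\min\{T,\ n\log d\}}\Big).
\]
So is the minimax value of $T\cdot\opt-\sum_tW(\bw^t)$ over the $(1,0)$-smooth games in this class. With no restriction on the stake, both values are
\[
\Theta\big(\min\{nT,\ n\sqrt{T\log d},\ n^{3/2}\log d\}\big)\qquad\text{for every }T\ge1.
\]
\end{corollary}

\noindent\textbf{Remark:} Our $n_0$ is large, as we have not optimized constants. For $2\le n<n_0$, the statements about the sum of regrets follow from the $\Omega(\min\{T,\log d\})$ two-player bound of~\cite{Tsuchiya}.

\section{Discussion}

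For deterministic dynamics, the error term in the welfare guarantee of smooth games is of order $n\sqrt V\log d/T$ in the worst case, and Optimistic Hedge attains it. Three questions remain open.

\textbf{Randomized dynamics:} Our hard game depends on the profiles played. The lower bound therefore does not cover dynamics that choose their mixed strategies at random and are judged in expectation.

\textbf{Small optimal welfare:} The upper bound holds with $V=\max\{1,\opt\}$. Our hard games have stake at most $V$, but their optimal welfare is $n/2$. We do not know whether $n\sqrt{\opt}\,\log d$ is tight when $\opt=o(n)$.

\textbf{Unknown stake:} Our step sizes use an upper bound on the stake. Can uncoupled players attain the optimal rate without one?

\begin{small}

\end{small}

\appendix
\begin{center}
\bf\Large Supplementary material
\end{center}

The first two proofs use the following consequence of $e^a\le1+a+a^2$ for $|a|\le1$. If $p'_x\propto p_xe^{\xi_x}$ and $\|\xi-\E_p\xi\|_\infty\le1$, then
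\begin{equation}\label{eq:tilt}
h(p,p')\le\KL(p\|p')=\log\E_p\,e^{\xi-\E_p\xi}\le\Var_p(\xi).
\end{equation}

\section{Proof of Proposition~\ref{prop:hedge}}\label{app:hedge}

From round $t-1$ to round $t$ the exponents change by $\eta(2\bu^{t-1}-\bu^{t-2})\in[-\eta,2\eta]^d$. Hence $\bw^t\le e^{3\eta}\bw^{t-1}\le2\bw^{t-1}$.

Let $g_x^t\propto\exp(\eta\sum_{\tau\le t}u_x^\tau)$. The vector $\log\bg^t-\log\bg^{t-1}$ differs from $\eta\bu^t$ by a constant, so for any comparator $\bw^*$,
\[
\eta\dotp{\bw^*-\bw^t}{\bu^t}=\KL(\bw^*\|\bg^{t-1})-\KL(\bw^*\|\bg^t)+\KL(\bw^t\|\bg^t)-\KL(\bw^t\|\bg^{t-1}).
\]
For $t\ge2$, the triangle inequality for $\sqrt h$ gives
\[
\tfrac12h(\bw^t,\bw^{t-1})\le\KL(\bw^t\|\bg^{t-1})+\KL(\bw^{t-1}\|\bg^{t-1}).
\]
Summing over $t$, we get
\[
\eta\,r(T)\le\log d+2\sum_{t=1}^T\KL(\bw^t\|\bg^t)-\frac12\sum_{t=2}^Th(\bw^t,\bw^{t-1}).
\]
By~\eqref{eq:tilt}, $\KL(\bw^t\|\bg^t)\le\eta^2\Var_{\bw^t}(\bu^t-\bu^{t-1})$. For $t=1$ this is at most $\eta^2/4$, and the proposition follows. \qed

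\section{Proof of Proposition~\ref{prop:morm}}\label{app:morm}

The algorithm and the potential argument are from~\cite{MORM}. We repeat the argument while keeping the variance term.

\paragraph{The algorithm.}
Let $c=2+\log d$ and $p=c-1$. Let $f(s)=1+s$ for $s\ge0$ and $f(s)=1/(1-s)$ for $s\le0$. For $z\in\R^d$, put $f_x=f(z_x/c)$, $\Psi(z)=c\,\|(f_x)_x\|_p$ and $a(z)=\nabla\Psi(z)$. Define
\[
\rho^t=\bu^t-\dotp{\bw^t}{\bu^t}\mathbf 1,\qquad\rho^0=0,\qquad z^t=\eta\sum_{\tau\le t}\rho^\tau,\qquad a^t=a(z^{t-1}).
\]
MORM plays $w_x^t\propto a_x^t(1+4\eta\rho_x^{t-1})$.

\paragraph{The potential.}
Since $d^{1/p}\le e$ and $f(s)\ge\max\{s,0\}$, we have $\Psi(0)\le ec$ and $\Psi(z^T)\ge\eta\max\{r(T),0\}$. Since $f'=\min\{1,f\}^2$,
\[
a_x(z)=(f_x/\|f\|_p)^{p-1}\min\{1,f_x\}^2.
\]
Put $m(z)=\min\{1,\max_xf_x\}$. Then $m(z)f_x/\|f\|_p\le\min\{1,f_x\}\le1$, and H\"older's inequality gives
\begin{equation}\label{eq:mass}
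m(z)^2/e\le\sum_xa_x(z)\le e.
\end{equation}
We can also write $a_x(z)=g(z_x)(\Psi(z)/c)^{1-p}$, where $g(s)=(1-s/c)^{-c}$ for $s\le0$ and $g(s)=(1+s/c)^{c-2}$ for $s\ge0$. Here $0\le(\log g)'(z_x)\le\min\{1,f_x\}$, and $\log f_x$ is $(1/c)$-Lipschitz in $z_x$. It follows that $\log a_x$ is $2$-Lipschitz in the $\ell_\infty$ norm. Away from the breakpoints,
\[
\nabla^2\Psi=\operatorname{diag}\big(a_x(\log g)'(z_x)\big)-(p-1)aa^\top/\Psi\preceq\operatorname{diag}(a).
\]
Write $m_t=m(z^{t-1})$. As $1+4\eta\rho_x^{t-1}\in[7/8,9/8]$, inequality~\eqref{eq:mass} gives
\begin{equation}\label{eq:compare}
a_x^t\le3.5\,w_x^t\qquad\text{and}\qquad m_t^2w_x^t\le3.5\,a_x^t.
\end{equation}

\paragraph{One round.}
Let $A_t=\sum_xa_x^t(\rho_x^t)^2$ and $B_t=\sum_xw_x^t(\rho_x^t-\rho_x^{t-1})^2$. From $\dotp{\bw^t}{\rho^t}=0$ and~\eqref{eq:compare},
\[
\dotp{a^t}{\rho^t}=-4\eta\sum_xa_x^t\rho_x^{t-1}\rho_x^t\le2\eta\sum_xa_x^t(\rho_x^t-\rho_x^{t-1})^2-2\eta A_t\le7\eta B_t-2\eta A_t.
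\]
Taylor's theorem then gives
\[
\Psi(z^t)-\Psi(z^{t-1})\le\eta\dotp{a^t}{\rho^t}+\eta^2A_t\le7\eta^2B_t-\eta^2A_t.
\]
Next, $w_x^{t+1}\propto w_x^te^{\xi_x}$ with
\[
\xi_x=\log\frac{g(z_x^t)}{g(z_x^{t-1})}+\log\frac{1+4\eta\rho_x^t}{1+4\eta\rho_x^{t-1}},\qquad
|\xi_x|\le1.1\,\eta m_t|\rho_x^t|+4.6\,\eta|\rho_x^t-\rho_x^{t-1}|\le\frac13.
\]
Hence $\bw^{t+1}\le2\bw^t$. By~\eqref{eq:tilt} and~\eqref{eq:compare}, $h(\bw^{t+1},\bw^t)\le9\eta^2A_t+45\eta^2B_t$. Therefore
\[
\Psi(z^t)-\Psi(z^{t-1})\le12\eta^2B_t-\tfrac19h(\bw^{t+1},\bw^t).
\]
Finally, $B_1\le1$, and for $t\ge2$,
\[
B_t=\Var_{\bw^t}(\bu^t-\bu^{t-1})+\dotp{\bw^t-\bw^{t-1}}{\bu^{t-1}}^2\le\Var_{\bw^t}(\bu^t-\bu^{t-1})+h(\bw^t,\bw^{t-1}).
\]
Sum over $t$, and use $\frac19-12\eta^2\ge\frac1{12}$ and $ec+12\eta^2\le3c$. \qed

\section{Proof of Proposition~\ref{prop:adversary}}\label{app:adversary}

We use one external result, the rounding form of Spencer's theorem~\cite{Spencer}. It gives an absolute constant $C_0$ such that, for every $A\in[-1,1]^{N\times N}$ and $z\in[-1,1]^N$, some $x\in\{\pm1\}^N$ satisfies $\|A(x-z)\|_\infty\le C_0\sqrt N$. Set
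\[
\Lambda=\max\{1000,2C_0\},\quad N_0=\lceil100\Lambda^2\rceil,\quad L=\Big\lfloor\frac N{100\Lambda^2}\Big\rfloor,\quad\ell=\lfloor\log_2d\rfloor,\quad B=q\ell,\quad K=BL.
\]
Then $K=\Omega(qN\log d)$, as required.

There are two identical teams. Each has $Nq$ \emph{active} and $N$ \emph{passive} players. The strategies of passive players affect nothing. Each active player controls $\ell$ bits, through a fixed surjection from her strategies onto $\{\pm1\}^\ell$. We arrange the bits of a team into $B$ blocks of $N$ bits, so that the bits in any one block have distinct owners. The state of a team is thus a point $x=(x_1,\dots,x_B)$ of $X=(\{\pm1\}^N)^B$.

\subsection{Levels and the target}

Level $k\in\{1,\dots,K\}$ belongs to block $b(k)=\lceil k/L\rceil$. It has a vector $v_k\in\{\pm1\}^N$, which the adversary chooses in round $k$ and uses for both teams. Define
\[
Y_k(x)=\frac{\dotp{v_k}{x_{b(k)}}}{\sqrt N},\qquad Z_0(x)=1,\qquad Z_k(x)=\min\big\{1,\ Z_{k-1}(x)\,e^{|Y_k(x)|-12}\big\}.
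\]
This is a cumulative-sum recursion in the sense of Page~\cite{Page}. By induction,
\begin{equation}\label{eq:cusum}
Z_k(x)=\min_{1\le s\le k+1}\exp\Big(\sum_{l=s}^k\big(|Y_l(x)|-12\big)\Big).
\end{equation}
We say that $x$ \emph{fails} level $k$ if $Z_k(x)<1$. Let $\chi_k(x)$ be the indicator of this event, and let $\chi_{K+1}=\chi_K$.

Call a block \emph{regular} if its $L$ vectors satisfy
\begin{equation}\label{eq:regular}
\frac N3\|c\|_2\le\Big\|\sum_kc_kv_k\Big\|_1\le2N\|c\|_2\qquad\text{for all }c\in\R^L.
\end{equation}

\begin{lemma}\label{lem:regular}
A block of independent uniform vectors is irregular with probability less than $3^{-L}$. If block $b$ is regular, there is $x_b^*\in\{\pm1\}^N$ such that $\Lambda\le\dotp{v_k}{x_b^*}/\sqrt N\le2\Lambda$ for all its levels $k$.
\end{lemma}

\begin{proof}
The first claim is a standard net argument. Fix a unit vector $c$. Then $\|\sum_kc_kv_k\|_1$ is a sum of $N$ independent copies of the absolute value $\xi$ of a Rademacher sum. We have $\E\xi^2=1$ and $\E\xi^4\le3$, so $\E\xi\ge1/\sqrt3$. Also $\E e^\xi\le2e^{1/2}$, and $\E e^{-s\xi}\le\exp(-s\E\xi+s^2/2)$ for $s\ge0$. By Chernoff's method, the sum lies outside $[N/2,3N/2]$ with probability at most $2e^{-N/400}$.

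Take a $(1/12)$-net of the unit sphere with at most $25^L$ points. If the sum lies in $[N/2,3N/2]$ at each of them, then its maximum on the sphere is at most $\frac{12}{11}\cdot\frac{3N}2\le2N$, and its minimum is at least $N/2-2N/12=N/3$. The failure probability is at most $2\cdot25^Le^{-N/400}<3^{-L}$, since $1\le L\le N/10^8$.

For the second claim, the convex set $\{(\dotp{v_k}z)_k:z\in[-1,1]^N\}$ has support function $c\mapsto\|\sum_kc_kv_k\|_1$. By~\eqref{eq:regular} it contains the Euclidean ball of radius $N/3$. The vector with all $L$ entries equal to $\frac32\Lambda\sqrt N$ has norm at most $0.15N$, so some $z\in[-1,1]^N$ attains it. Round $z$ by Spencer's theorem, padding the matrix with zero rows, and use $C_0\le\Lambda/2$.
\end{proof}

The adversary will make every block regular, and it fixes $x_b^*$ as soon as block $b$ is complete. We call $x^*=(x_1^*,\dots,x_B^*)$ the \emph{target}.

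\subsection{A game for each level}

For $1\le k\le K+1$ we define payoffs $\Gamma_{k,i}(x)$ for the members $i$ of one team. Call block $b$ \emph{finished} if $b<b(k)$, where $b(K+1)=B+1$. An active player receives the sum of the following two terms.

\paragraph{Penalty.}
A player is \emph{wrong} if one of her bits in a finished block differs from the target. Let $m=\lceil\Lambda\sqrt N/4\rceil$, so that $m\le N$. In a fixed ordering of the players, the first $m$ wrong players receive $-1$, or all of them do if there are fewer. The others receive $0$.

\paragraph{Payment.}
This term is absent for $k=K+1$. Otherwise let $b=b(k)$. For each $r\ge0$ such that the levels $k-2^r+1,\dots,k$ all belong to block $b$, put
\[
\bar v_r=2^{-r}\sum_{l=k-2^r+1}^kv_l,\qquad\bar Y_r(x)=\frac{\dotp{\bar v_r}{x_b}}{\sqrt N},\qquad
\omega_r(x)=\frac{\varphi(\bar Y_r(x))}{\max\{1,\sum_{r'}\varphi(\bar Y_{r'}(x))\}},
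\]
where $\varphi(y)=\min\{1,\max\{0,25-|y|\}\}$. The owner of bit $j$ of block $b$ receives
\[
x_{b,j}\sum_r\omega_r(x^{(j)})\,\bar v_{r,j},
\]
where $x^{(j)}$ is $x$ with that bit replaced by $0$. Players with no bit in block $b$ receive $0$.

\medskip
The $N$ passive players receive equal payoffs, chosen so that the whole team's payoffs satisfy
\begin{equation}\label{eq:teamsum}
\sum_i\Gamma_{k,i}(x)=-\frac\Lambda{20}\sqrt N\,\chi_k(x).
\end{equation}
At most $m$ penalties and $N$ payments are nonzero, and each has absolute value at most $1$. Also $\Lambda\sqrt N/20\le N$. Hence
\begin{equation}\label{eq:size}
|\Gamma_{k,i}(x)|\le3\qquad\text{and}\qquad\sum_i\Gamma_{k,i}(x)^2\le4N+9N=13N.
\end{equation}
For $k\le K$, the payoffs $\Gamma_k$ depend only on $v_1,\dots,v_k$ and on the targets of finished blocks. The adversary therefore knows them in round $k$.

Let $M_k(x)$ be the sum, over the active players, of the gain in $\Gamma_k$ from unilaterally switching all of one's bits to the target.

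\begin{lemma}\label{lem:margin}
If all blocks are regular, then for all $k\le K+1$ and $x\in X$,
\[
\Big(\frac\Lambda4\chi_k(x)-28\Big)\sqrt N\le M_k(x)\le3\Lambda\sqrt N.
\]
Moreover, $M_{K+1}(x)\ge0$.
\end{lemma}

\begin{proof}
A player who switches to the target is not wrong. The penalties therefore contribute exactly the minimum of $m$ and the number of wrong players. In particular $M_{K+1}\ge0$.

The payments contribute $\sum_j(x_{b,j}^*-x_{b,j})\sum_r\omega_r(x^{(j)})\bar v_{r,j}$. The function $\varphi$ is $1$-Lipschitz, and the map $a\mapsto a/\max\{1,\|a\|_1\}$ is $2$-Lipschitz in $\ell_1$. Thus
\[
\sum_r|\omega_r(x^{(j)})-\omega_r(x)|\le\frac2{\sqrt N}\sum_r|\bar v_{r,j}|.
\]
By~\eqref{eq:regular}, replacing every $x^{(j)}$ by $x$ changes the contribution by at most
\[
\frac4{\sqrt N}\sum_r\|\bar v_r\|_1\le8\sqrt N\sum_{r\ge0}2^{-r/2}\le28\sqrt N.
\]
After this replacement the contribution is
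\[
I=\sqrt N\sum_r\omega_r(x)\big(\bar Y_r(x^*)-\bar Y_r(x)\big).
\]
Here $\bar Y_r(x^*)\in[\Lambda,2\Lambda]$, and $|\bar Y_r(x)|\le25$ whenever $\omega_r(x)>0$. So
\[
(\Lambda-25)\sqrt N\sum_r\omega_r(x)\le I\le(2\Lambda+25)\sqrt N.
\]
This proves the upper bound, and the lower bound when $\chi_k(x)=0$.

Suppose that $\chi_k(x)=1$. By~\eqref{eq:cusum}, the terms $|Y_l(x)|-12$ have a negative sum over some interval of levels ending at $\min\{k,K\}$. Split this interval into its part in finished blocks and its part in block $b(k)$. One of the two parts has a negative sum.

If the first part does, then $|Y_l(x)|<12$ for some level $l$ of a finished block, while $Y_l(x^*)\ge\Lambda$. Each bit changes $Y_l$ by $2/\sqrt N$, so that block has at least $(\Lambda-12)\sqrt N/2\ge m$ wrong bits. Their owners are distinct, and the penalties contribute $m\ge\Lambda\sqrt N/4$.

If the second part does, let $a$ be its length and choose $r$ with $a/2<2^r\le a$. Then $|\bar Y_r(x)|<12a/2^r<24$. Hence $\varphi(\bar Y_r(x))=1$, the weights $\omega_{r'}(x)$ sum to $1$, and $I\ge(\Lambda-25)\sqrt N\ge\Lambda\sqrt N/4$.
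\end{proof}

\subsection{Selecting a level without changing past feedback}

Let $e_1,\dots,e_{K+1}$ be the standard basis of $\R^{K+1}$. Define probability vectors
\[
P^0(x)=e_1,\qquad P^t(x)=(1-Z_t(x))P^{t-1}(x)+Z_t(x)e_{t+1}.
\]
To interpret them, toss independent coins, where coin $k$ succeeds with probability $Z_k(x)$. Let $\tau(x)$ be one plus the index of the last success among coins $1,\dots,K$, with $\tau(x)=1$ if there is none. Then $P^K(x)$ is the law of $\tau(x)$.

We would like $P^K$ to select the level of the other team, but each update of $P^t$ would change earlier feedback. The next lemma corrects this. Let $\pi_t$ and $\pi_t'$ be the laws of the two teams' states under $\bw^t$. Let $\cE_t\subseteq\R^X$ be the linear span of $\pi_1,\pi_1',\dots,\pi_t,\pi_t'$. Put $H^0=P^0$, $\delta=1/100$ and $\epsilon=\delta/6$.

\begin{lemma}\label{lem:selector}
In each round $t\le K$, after seeing $\bw^t$, the adversary can choose $v_t$ and a function $H^t:X\to\R^{K+1}$ so that every block is regular and the following hold.
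\begin{enumerate}
\item[(a)] $H^t(x)$ is supported on coordinates $1,\dots,t+1$, and $\|H^t(x)-P^t(x)\|_1\le\delta$. If $Z_t(x)=1$, then $H^t(x)=e_{t+1}$.
\item[(b)] $\sum_x\zeta(x)H^t(x)=\sum_x\zeta(x)H^{t-1}(x)$ for all $\zeta\in\cE_t$.
\item[(c)] $\sum_x|\zeta(x)|Z_t(x)\le\epsilon\|\zeta\|_1$ for all $\zeta\in\cE_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We track the room left for corrections at each point by
\[
\sigma_0=1,\qquad\sigma_t=\tfrac12\big(Z_t+(1-Z_t)\sigma_{t-1}\big).
\]
Then $0<\sigma_t\le1$, $\sigma_t\ge\sigma_{t-1}/2$ and $\sigma_t\ge Z_t/2$. Let $\|\zeta\|_{(t)}=\sum_x|\zeta(x)|\sigma_t(x)$. We maintain a function $\nu_t\ge0$ on $X$ such that
\begin{gather}
|\zeta(x)|\le\nu_t(x)\|\zeta\|_{(t)}\quad\text{for all }\zeta\in\cE_t,\ x\in X,\qquad\qquad\dotp{\nu_t}{Z_t}\le\epsilon,\label{eq:inv1}\\
\|H^t(x)-P^t(x)\|_1\le\delta(1-\sigma_t(x))\quad\text{for all }x\in X.\label{eq:inv2}
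\end{gather}
Thus $\nu_t$ is a sensitivity bound in the sense of~\cite{LS}. Both statements hold at $t=0$ with $\cE_0=\{0\}$ and $\nu_0=0$. Note that~\eqref{eq:inv1} implies (c). Assume both statements for $t-1$.

\emph{Step 1: adding the new distributions.}
In this step $\|\cdot\|$ denotes $\|\cdot\|_{(t-1)}$. Suppose that $|\zeta|\le\nu\|\zeta\|$ pointwise for all $\zeta$ in a subspace $\cE$, and let $\pi\notin\cE$. Choose $\psi$ of least norm in $\pi+\cE$. Every $\zeta\in\cE+\R\pi$ can be written as $\zeta'+a\psi$ with $\zeta'\in\cE$. Minimality gives $\|a\psi\|\le\|\zeta\|$, and hence $\|\zeta'\|\le2\|\zeta\|$. So $2\nu+|\psi|/\|\psi\|$ is a valid bound on $\cE+\R\pi$. Also $\dotp{|\psi|}{Z_{t-1}}\le2\|\psi\|$, because $Z_{t-1}\le2\sigma_{t-1}$.

Apply this to $\pi_t$ and then to $\pi_t'$, skipping a distribution that is already in the span. We obtain a bound $\nu$ on $\cE_t$ with $\dotp\nu{Z_{t-1}}\le4\epsilon+6$. Put $\nu_t=2\nu$, so that $\dotp{\nu_t}{Z_{t-1}}\le13$. Since $\sigma_t\ge\sigma_{t-1}/2$, the first part of~\eqref{eq:inv1} holds for every choice of $v_t$.

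\emph{Step 2: choosing $v_t$.}
For uniform $v_t$ and any $x$, we have $\E e^{|Y_t(x)|}\le2e^{1/2}$. Therefore $\E\dotp{\nu_t}{Z_t}\le26e^{-11.5}\le\epsilon/3$. Let $p$ be the probability that block $b(t)$ is irregular when its vectors not yet chosen are drawn uniformly. Fixing a uniform $v_t$ leaves $p$ unchanged in expectation.

By Markov's inequality, each of the events ``$\dotp{\nu_t}{Z_t}>\epsilon$'' and ``$p$ more than triples'' has probability at most $1/3$. Choose $v_t$ so that neither occurs. This establishes~\eqref{eq:inv1}. By Lemma~\ref{lem:regular}, $p<3^{-L}$ at the start of a block. So $p<1$ when the block is complete, which means that it is regular.

\emph{Step 3: the correction.}
Let $Q_t=\{x:Z_t(x)=1\}$. For $\zeta\in\cE_t$, inequality~\eqref{eq:inv1} shows that the points of $Q_t$ contribute at most $\epsilon\|\zeta\|_{(t)}$ to $\|\zeta\|_{(t)}$. Consequently
\[
|\zeta(x)|\le2\nu_t(x)\sum_{y\notin Q_t}|\zeta(y)|\sigma_t(y).
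\]
For each $x$, apply the Hahn--Banach theorem to the functional $\zeta\mapsto\zeta(x)$ on $\cE_t$. This gives numbers $\kappa(x,y)$ that vanish for $y\in Q_t$ and satisfy
\[
|\kappa(x,y)|\le2\nu_t(x)\sigma_t(y),\qquad\zeta(x)=\sum_y\kappa(x,y)\zeta(y)\quad\text{for all }\zeta\in\cE_t.
\]
Define
\[
C^t(y)=\sum_x\kappa(x,y)Z_t(x)\big(H^{t-1}(x)-e_{t+1}\big),\qquad H^t=(1-Z_t)H^{t-1}+Z_te_{t+1}+C^t.
\]
For $\zeta\in\cE_t$ we have $\sum_y\zeta(y)C^t(y)=\sum_x\zeta(x)Z_t(x)(H^{t-1}(x)-e_{t+1})$, which is (b). Since $\|H^{t-1}(x)-e_{t+1}\|_1\le3$, we have $\|C^t(y)\|_1\le6\epsilon\sigma_t(y)=\delta\sigma_t(y)$. Using $(1-Z_t)(1-\sigma_{t-1})=1-2\sigma_t$, we get pointwise
\[
\|H^t-P^t\|_1\le(1-Z_t)\,\delta(1-\sigma_{t-1})+\delta\sigma_t=\delta(1-\sigma_t).
\]
This is~\eqref{eq:inv2}. The rest of (a) holds because $C^t$ vanishes on $Q_t$ and is supported on the first $t+1$ coordinates.
\end{proof}

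\subsection{The final game}

Let $x$ and $x'$ be the states of the two teams, and put $H=H^K$. Each player has utility $u_i=\frac12+\frac18g_i$, where
\[
g_i=\sum_{k=1}^{K+1}H_k(x')\,\Gamma_{k,i}(x)\quad\text{in the first team},\qquad
g_i=\sum_{k=1}^{K+1}H_k(x)\,\Gamma_{k,i}(x')\quad\text{in the second}.
\]
In round $t$ the adversary answers with the utility vectors of the same game with $H^{t-1}$ in place of $H$. That game involves only $\Gamma_1,\dots,\Gamma_t$, which the adversary knows once it has chosen $v_t$.

\paragraph{The answers are correct.}
The two teams randomize independently. The utility vector in round $t$ of a player in the first team therefore depends on $H$ only through $\sum_{x'}\pi_t'(x')H(x')$. Since $\pi_t'\in\cE_s$ for all $s\ge t$, Lemma~\ref{lem:selector}(b) shows that this vector equals $\sum_{x'}\pi_t'(x')H^{t-1}(x')$. The same argument with $\pi_t$ applies to the second team.

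\paragraph{Range and stake.}
We have $\|H(x)\|_1\le1.01$ for all $x$. By~\eqref{eq:size} and the triangle inequality, $|g_i|\le4$ and $\sum_ig_i^2\le2\cdot1.01^2\cdot13N\le27N$. Thus the utilities lie in $[0,1]$, and the stake is at most $27N/64\le N$.

\paragraph{Smoothness.}
Let $\bs^*$ be a profile in which both teams are at the target. At a profile $\bs$ with states $(x,x')$, define $F=-\sum_ig_i(\bs)$ and $M=\sum_i\big(g_i(s_i^*,\bs_{-i})-g_i(\bs)\big)$. A player's deviation does not change the state of the other team. Together with~\eqref{eq:teamsum}, this gives
\begin{align*}
M&=\sum_k\big(H_k(x')M_k(x)+H_k(x)M_k(x')\big),\\
F&=\frac\Lambda{20}\sqrt N\sum_k\big(H_k(x')\chi_k(x)+H_k(x)\chi_k(x')\big).
\end{align*}
We claim that $0\le F\le M$ at every profile.

If $x$ and $x'$ both lie in $Q_K$, then $H(x)=H(x')=e_{K+1}$. In this case $F=0$, and $M\ge0$ by Lemma~\ref{lem:margin}.

Otherwise, draw $\tau(x)$ and $\tau(x')$ from their coins. Every outcome satisfies
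\begin{equation}\label{eq:behind}
\chi_{\tau(x')}(x)+\chi_{\tau(x)}(x')\ge1.
\end{equation}
To see this, assume by symmetry that $\tau(x)\le\tau(x')$. If $\tau(x)=K+1$, the left side is $\chi_K(x)+\chi_K(x')$, which is at least $1$ by the case assumption. If $\tau(x)\le K$, then all coins of $x$ with index at least $\tau(x)$ were unsuccessful. One of them has index $k=\min\{\tau(x'),K\}$. Hence $Z_k(x)<1$, that is, $\chi_{\tau(x')}(x)=1$.

The left side of~\eqref{eq:behind} is also at most $2$. Take expectations and use $\|H-P^K\|_1\le\delta$ to get
\begin{equation}\label{eq:loss}
0.049\,\Lambda\sqrt N\le F\le0.101\,\Lambda\sqrt N.
\end{equation}
In the same way, Lemma~\ref{lem:margin} and $\Lambda\ge1000$ give
\[
M\ge\Big(\frac\Lambda4-56-2\delta\cdot3\Lambda\Big)\sqrt N\ge0.134\,\Lambda\sqrt N\ge F.
\]
This proves the claim.

Let $W_0=N(q+1)$ be half the number of players, so that $W=W_0-F/8\le W_0$. At $\bs^*$ we have $M=0$, and hence $F=0$. Thus $\opt=W_0$. For every $\bs$,
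\[
\sum_iu_i(s_i^*,\bs_{-i})=W(\bs)+\frac M8=\opt+\frac{M-F}8\ge\opt,
\]
so the game is $(1,0)$-smooth.

\paragraph{Loss of welfare.}
Let $t\le K$. Since $\pi_t\in\cE_K$, Lemma~\ref{lem:selector}(c) gives $\pi_t(Q_K)\le\epsilon$. So~\eqref{eq:loss} holds with probability at least $1-\epsilon$ under $\bw^t$, while $F\ge0$ always. Therefore
\[
\opt-W(\bw^t)=\frac18\,\E_{\bw^t}[F]\ge\frac{1-\epsilon}8\cdot0.049\,\Lambda\sqrt N\ge\sqrt N.
\]
This completes the proof of Proposition~\ref{prop:adversary}. \qed

\end{document}
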